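\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}

\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\E{{\mathbb E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[A short proof for the Radon transform estimator]
{A short proof of the limit theorems for the Radon transform estimator
of an anisotropic index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bierm\'e and Richard estimate the index of an anisotropic fractional
Brownian field, in a given direction, from quadratic variations of a Radon
transform. We give a short and self-contained proof of their theorem: almost
sure convergence, asymptotic normality and convergence of the normalized mean
square error. We first treat processes of one variable, and show that the
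elementary bound which controls the bias also controls all the correlations
in the sample. We then check its only hypothesis, a first order expansion of
the spectral density, for the Radon transform.
\end{abstract}

\maketitle

\section*{Introduction}

Fractional Brownian motion \cite{MVN} has stationary increments and spectral
density $|p|^{-2H-1}$, and the exponent $H\in(0,1)$ measures the regularity of
its paths. To model textures with privileged directions, A.~Bonami and
A.~Estrade \cite{BE} let this exponent depend on the direction of the
frequency. Their anisotropic fractional Brownian field is
\begin{equation}\label{field}
X(x)=\int_{\R^d}\left(e^{-ix\cdot\xi}-1\right)f_h(\xi)^{1/2}\,W(d\xi),
\qquad f_h(\xi)=|\xi|^{-2h(\xi)-d}.
\end{equation}
Here $x\in\R^d$, $W$ is a complex Brownian measure such that
$W(-A)=\overline{W(A)}$, and the index $h$ is even, homogeneous of degree $0$
and takes its values in $(0,1)$.

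The regularity of $X$ along lines does not reveal $h$. On the other hand,
averaging $X$ against a window over the hyperplanes orthogonal to $\theta$
produces a process of regularity $H=h(\theta)+\frac{d-1}{2}$, the Radon
transform of $X$ \cite{BE}. Such an exponent is classically estimated by
generalized quadratic variations \cite{IL,KW}, and this was done for the Radon
transform in \cite{ABE}. H.~Bierm\'e and F.~Richard \cite[Theorem 2.3]{BR}
then proved that a log-ratio of two quadratic variations is strongly
consistent and asymptotically normal, and gave its asymptotic mean square
error. Our purpose is to prove this theorem, in full, by a simpler argument.

Proofs of such results usually treat the bias and the correlations separately,
and the correlations require more work. In \cite{BR} their decay comes from an
integration by parts, so that both the spectral density $F$ of the Radon
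transform and its derivative $F'$ have to be expanded at infinity. In the time
domain, one similarly bounds derivatives of the covariance or of the variogram
\cite{Begyn,ABLN}. The closest later work is by H.~Bierm\'e, A.~Bonami and
J.~R.~Le\'on \cite{BBL}, who handle asymptotically self-similar spectral
densities by means of a Breuer--Major theorem for triangular arrays. As we
recall their argument, it periodizes the rescaled densities, establishes
convergence in $L^2$ of the circle and concludes by Malliavin calculus. It
already dispenses with $F'$, so we claim no priority for that weakening of the
hypotheses.

Here no separate study of the correlations of the Radon transform is made. Let
$r_N(k)$ be the rescaled covariance, at lag $k$, of the filtered observations
with step $1/N$. Taking absolute values inside the spectral integral shows that
$r_N(k)$ is within $O(N^{-\beta})$ of its limit, uniformly in $k$, for some
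$\beta\in(0,1)$. For $k=0$ this is the usual bound for the bias. It looks too
crude for the variance, since it does not decay with $k$. But the sample only
involves lags $|k|\le N$, and for these
$$N^{-\beta}\le 2(1+|k|)^{-\beta}.$$
So the bound for the bias is already a decay estimate, and it is square
summable precisely when it makes the bias negligible, that is, when
$\beta>1/2$. We therefore need no derivative of $F$, no periodization and no
limit theorem for dependent variables.

The other tools are elementary, and we prove them where they are used. The
splitting of $F$ into a power and a remainder, the form of the estimate
\eqref{decay}, and the cut at a power of the frequency in
Proposition~\ref{radon} are taken from \cite{BR}. Rotating the contour of a
Fourier integral is a standard device. So are the diagonalization of a Gaussian
quadratic form and the row sum bound for its eigenvalues, see
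\cite{IL,Begyn}. The mean square error is obtained in \cite{BR} by the delta
method, which calls for an additional integrability argument because the
logarithm is singular at $0$. We supply one by combining Jensen's inequality
with a variant of a bound for the logarithm used in \cite{Nourdin}.

There are two sections. The first one identifies the exponent of a Gaussian
process from the behavior of its spectral density at infinity. The second one
establishes this behavior for the Radon transform and deduces the theorem.

\section{Identification of the exponent in dimension one}\label{oneD}

Let $Y=\{Y(t);t\in\R\}$ be a centered Gaussian process with stationary
increments and spectral density $F$. This means that $F\ge0$ is even, that
$\int_\R\min(1,p^2)F(p)\,dp<\infty$, and that
$$\E\big[(Y(t)-Y(0))(Y(t')-Y(0))\big]
=\int_\R(e^{-itp}-1)(e^{it'p}-1)F(p)\,dp.$$
Our only assumption is that, for some $H,c,s>0$,
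\begin{equation}\label{hyp}
F(p)=c|p|^{-2H-1}+O\left(|p|^{-2H-1-s}\right)
\quad\mbox{ as } |p|\to\infty.
\end{equation}

Fix a real filter $\mathbf a=(a_0,\dots,a_l)$ of order $K>H$. In other words,
the polynomial $P(x)=\sum_m a_mx^m$ has a zero of multiplicity $K\ge1$ at
$x=1$. For integers $u\ge1$ and $N\ge lu$, put $n_u=N-lu+1$ and
\begin{equation}\label{V}
Z_N^u(j)=\sum_{m=0}^l a_mY\Big(\frac{j+mu}{N}\Big),
\qquad V_N^u=\frac1{n_u}\sum_{j=0}^{n_u-1}Z_N^u(j)^2.
\end{equation}
In what follows $N$ is large, and $C$ is a constant which may change from line
to line but depends neither on $N$ nor on the lag $k$.

For integers $u,v\ge1$, let $g^{u,v}(z)=P(e^{-iuz})P(e^{ivz})$. This
trigonometric polynomial vanishes to order $2K$ at $0$ and has its frequencies
in $[-L,L]$, where $L=l\max(u,v)$. Hence
\begin{equation}\label{g}
|g^{u,v}(z)|\le C\min\left(1,|z|^{2K}\right)e^{L|\Im z|}
\quad\mbox{ for all } z\in\mathbb C.
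\end{equation}
Since $P(1)=0$, each $Z_N^u(j)$ is a combination of increments of $Y$, and
$$r_N^{u,v}(k):=N^{2H}\,\E\big[Z_N^u(j+k)Z_N^v(j)\big]
=N^{2H}\int_\R e^{-ikp/N}g^{u,v}(p/N)F(p)\,dp.$$
Replacing $F(p)$ by $|p|^{-2H-1}$ gives a quantity which does not depend on
$N$, namely
$$r^{u,v}(k)=\int_\R e^{-ik\xi}g^{u,v}(\xi)|\xi|^{-2H-1}\,d\xi.$$
The integral converges absolutely because $K>H>0$. All the analysis of this
section is contained in the next statement.

\begin{Prop}\label{cov}
Let $0<\beta<\min\big(1,s,2(K-H)\big)$. Then
\begin{align}
|r_N^{u,v}(k)-c\,r^{u,v}(k)|&\le CN^{-\beta}
&&\mbox{for } k\in\Z,\label{uniform}\\
|r^{u,v}(k)|&\le C(1+|k|)^{-2(K-H)}
&&\mbox{for } k\in\Z,\label{limit}\\
|r_N^{u,v}(k)|&\le C(1+|k|)^{-\beta}
&&\mbox{for } |k|\le N.\label{decay}
\end{align}
\end{Prop}

\begin{proof}
We drop the superscripts. Since $0<2H+\beta<2K$, the bound \eqref{g} gives
$$N^{2H}|g(p/N)|\le CN^{-\beta}\min\left(|p|^{2K},|p|^{2H+\beta}\right)
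\quad\mbox{ for } p\in\R.$$
Therefore
$$|r_N(k)-c\,r(k)|\le CN^{-\beta}\int_\R
\min\left(|p|^{2K},|p|^{2H+\beta}\right)
\left|F(p)-c|p|^{-2H-1}\right|dp.$$
This integral converges on bounded sets because $K\ge1$ and $K>H$, and at
infinity because $\beta<s$. This proves \eqref{uniform}.

Next, $g(-\xi)=\overline{g(\xi)}$ for real $\xi$, so that
$r(k)=2\Re\int_0^\infty e^{-ikz}g(z)z^{-2H-1}dz$. Let $k>L$. In the quadrant
$\Re z\ge0$, $\Im z\le0$, the modulus of the integrand is at most
$C\min(1,|z|^{2K})|z|^{-2H-1}e^{-(k-L)|\Im z|}$, by \eqref{g}. The integral
over a quarter circle of radius $R$ is thus $O(R^{2(K-H)})$ as $R\to0$ and
$O(R^{-2H})$ as $R\to\infty$. By Cauchy's theorem we may integrate along the
negative imaginary axis instead, and
$$|r(k)|\le C\int_0^\infty y^{2(K-H)-1}e^{-(k-L)y}\,dy
\le C(k-L)^{-2(K-H)}.$$
For $k<-L$ use the upper quadrant. The remaining lags are finite in number,
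whence \eqref{limit}.

Finally, \eqref{decay} follows by adding \eqref{uniform} and \eqref{limit},
since $N^{-\beta}\le2(1+|k|)^{-\beta}$ when $|k|\le N$.
\end{proof}

We turn to two facts about a finite family $(\zeta_i)$ of jointly Gaussian
variables, each of law $\mathcal N(0,1)$, with an arbitrary covariance matrix
$\Sigma$. The first one is classical.

\begin{Lem}\label{quad}
For real weights $w_i$, let
$$Q=\sum_iw_i(\zeta_i^2-1),\qquad \sigma^2=\Var Q,\qquad
\Lambda=\max_i|w_i|\cdot\max_i\sum_j|\Sigma_{ij}|.$$
Then $\E|Q|^q\le C_q\sigma^q$ for all $q\ge1$, where $C_q$ depends only on
$q$. Moreover, along any sequence of such forms for which $\Lambda\to0$ and
$\sigma^2\to\sigma_\infty^2<\infty$, the law of $Q$ tends to
$\mathcal N(0,\sigma_\infty^2)$.
\end{Lem}

\begin{proof}
Let $\lambda_j$ be the eigenvalues of
$\Sigma^{1/2}\operatorname{diag}(w)\Sigma^{1/2}$ and
$\lambda=\max_j|\lambda_j|$. Then $Q$ has the law of
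$\sum_j\lambda_j(G_j^2-1)$, with independent standard Gaussian $G_j$. Thus
$\sigma^2=2\sum_j\lambda_j^2$ and $\lambda\le\sigma$. Also
$\lambda\le\Lambda$, because the norm of a symmetric matrix is at most its
largest absolute row sum. For complex $x$ with $|x|\le1/4$,
$$\E e^{x(G_j^2-1)}=e^{-x}(1-2x)^{-1/2}
=\exp\Big(x^2+\sum_{m\ge3}\frac{(2x)^m}{2m}\Big),$$
and the last series has modulus at most $4|x|^3$. So, for complex $t$ with
$|t|\lambda\le1/4$,
$$\E e^{tQ}=\exp\left(t^2\sigma^2/2+\varepsilon\right)
\quad\mbox{ with } |\varepsilon|\le2|t|^3\lambda\sigma^2.$$
If $\sigma>0$, the choices $t=\pm1/(4\sigma)$ give $\E e^{|Q|/(4\sigma)}\le3$,
hence the moment bounds, which are trivial if $\sigma=0$. Imaginary values of
$t$ give the convergence of the characteristic functions.
\end{proof}

The second one linearizes the logarithm in $L^2$, whatever the correlations.

\begin{Lem}\label{log}
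Let $T=\frac1n\sum_{i=1}^n\zeta_i^2$. Then, with an absolute constant $C$,
$$\|\log T-(T-1)\|_{L^2}\le C\Var T.$$
\end{Lem}

\begin{proof}
We have $|\log x-(x-1)|\le C(x-1)^2x^{-1/10}$ for $x>0$. Indeed, the quotient
of the left-hand side by $(x-1)^2x^{-1/10}$ extends continuously to $x=1$ and
tends to $0$ at $0$ and at infinity. By convexity of $x^{-2/5}$,
$$\E T^{-2/5}\le\frac1n\sum_{i=1}^n\E|\zeta_i|^{-4/5}
=\E|\zeta_1|^{-4/5}<\infty.$$
The Cauchy--Schwarz inequality and Lemma~\ref{quad} now give
$$\E\big(\log T-(T-1)\big)^2
\le C\left(\E(T-1)^8\right)^{1/2}\left(\E T^{-2/5}\right)^{1/2}
\le C(\Var T)^2.\qedhere$$
\end{proof}

Let us now fix $u\ne v$. The constants which enter the result are those of
\cite{BR}:
$$E^u=r^{u,u}(0)=u^{2H}r^{1,1}(0)>0,\qquad
C^{u,v}=2\sum_{k\in\Z}r^{u,v}(k)^2,$$
\begin{equation}\label{gamma}
\gamma_{\mathbf a}^{u,v}(H)=\frac1{4\log^2(u/v)}
\left(\frac{C^{u,u}}{(E^u)^2}+\frac{C^{v,v}}{(E^v)^2}
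-2\frac{C^{u,v}}{E^uE^v}\right).
\end{equation}
By \eqref{limit}, the series converge when $K>H+1/4$.

\begin{Prop}\label{id}
Assume \eqref{hyp} and $K>H$. Then, almost surely,
$$\widehat H_N:=\frac1{2\log(u/v)}\log\frac{V_N^u}{V_N^v}
\longrightarrow H.$$
If in addition $K>H+1/4$ and $s>1/2$, then
$$\sqrt N\big(\widehat H_N-H\big)\overset{d}{\longrightarrow}
\mathcal N\big(0,\gamma_{\mathbf a}^{u,v}(H)\big)
\quad\mbox{ and }\quad
N\,\E\big(\widehat H_N-H\big)^2\longrightarrow\gamma_{\mathbf a}^{u,v}(H).$$
\end{Prop}

\begin{proof}
Take $\beta$ as in Proposition~\ref{cov}, which we apply to all pairs from
$\{u,v\}$. By \eqref{uniform},
$N^{2H}\E V_N^u=r_N^{u,u}(0)=cE^u+O(N^{-\beta})$. Setting
$T_N^u=V_N^u/\E V_N^u$, we get
\begin{equation}\label{split}
2\log(u/v)\big(\widehat H_N-H\big)=\log T_N^u-\log T_N^v+O(N^{-\beta}),
\end{equation}
where the last term is deterministic. The variable $T_N^u$ is the mean of the
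squares of the $n_u$ standardized variables $Z_N^u(j)/(\E V_N^u)^{1/2}$. The
correlations are
$$\tau_N^{u,v}(k)=r_N^{u,v}(k)\big/\big(r_N^{u,u}(0)\,r_N^{v,v}(0)\big)^{1/2}.$$
By Proposition~\ref{cov}, they tend to $r^{u,v}(k)/(E^uE^v)^{1/2}$ and are
bounded by $C(1+|k|)^{-\beta}$ for $|k|\le N$. In particular,
\begin{equation}\label{rows}
\sum_{|k|\le N}|\tau_N^{u,v}(k)|\le CN^{1-\beta}.
\end{equation}
Since $\Cov(\zeta^2,\zeta'^2)=2\Cov(\zeta,\zeta')^2$ for a centered Gaussian
pair,
\begin{equation}\label{covT}
N\Cov(T_N^u,T_N^v)=\frac{2N^2}{n_un_v}\sum_{|k|\le N}
\frac{m_N(k)}{N}\,\tau_N^{u,v}(k)^2,
\end{equation}
where $m_N(k)$ counts the pairs $0\le i<n_u$, $0\le j<n_v$ with $i-j=k$. Note
that $m_N(k)/N\le1$ and that $m_N(k)/N\to1$ for fixed $k$. These formulas hold
for the pairs $(u,u)$, $(v,v)$ and $(v,u)$ as well.

As $|\tau_N^{u,u}|\le1$, \eqref{rows} and \eqref{covT} give
$\Var T_N^u\le CN^{-\beta}$. By Lemma~\ref{quad},
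$\sum_N\E|T_N^u-1|^q<\infty$ for $q>2/\beta$. Hence $T_N^u\to1$ almost surely,
and likewise $T_N^v\to1$. With \eqref{split}, this is the first assertion.

If $K>H+1/4$ and $s>1/2$, we can choose $\beta>1/2$. Then
$(1+|k|)^{-2\beta}$ is summable, and dominated convergence in \eqref{covT}
gives $N\Cov(T_N^u,T_N^v)\to C^{u,v}/(E^uE^v)$, and similarly for the two
variances. So the centered quadratic form
$$Q_N=\frac{\sqrt N\,(T_N^u-T_N^v)}{2\log(u/v)}$$
satisfies $\E Q_N^2\to\gamma_{\mathbf a}^{u,v}(H)$. Its weights are
$O(N^{-1/2})$, so that $\Lambda=O(N^{1/2-\beta})\to0$ by \eqref{rows}. By
Lemma~\ref{quad}, the law of $Q_N$ tends to
$\mathcal N(0,\gamma_{\mathbf a}^{u,v}(H))$. Finally, both variances are
$O(1/N)$, so \eqref{split} and Lemma~\ref{log} yield
$$\big\|\sqrt N\big(\widehat H_N-H\big)-Q_N\big\|_{L^2}
\le C\big(N^{-1/2}+N^{1/2-\beta}\big)\longrightarrow0.$$
Both the limit law and the limit of the second moment therefore pass from
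$Q_N$ to $\sqrt N(\widehat H_N-H)$.
\end{proof}

\section{Identification of the anisotropic index from a Radon transform}

Let $X$ be the field \eqref{field} with $d\ge2$ and
$h\in\mathcal C^1(S^{d-1})$. The range of $h$ is a compact subset of $(0,1)$,
so $\int_{\R^d}\min(1,|\xi|^2)f_h(\xi)\,d\xi<\infty$. We work in the direction
$\theta_0=(0,\dots,0,1)$, to which any other is brought by a rotation, and we
write $\xi=(\eta,p)\in\R^{d-1}\times\R$.

Let $\rho$ be a real window in the Schwartz class $\mathcal S(\R^{d-1})$, not
identically zero, and let $\widehat\rho(\eta)=\int e^{-iy\cdot\eta}\rho(y)\,dy$.
Following \cite{BE}, the Radon transform $R_\rho X(t)$ is defined as the limit
in $L^2(\Omega)$ of
$$2^{-n(d-1)}\sum_{y\in2^{-n}\Z^{d-1}}X(y,t)\rho(y).$$
Let us recall why it exists. This sum is the integral against $f_h^{1/2}W$ of
a Riemann sum for $\int(e^{-i(y\cdot\eta+tp)}-1)\rho(y)\,dy$. For fixed $t$,
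these Riemann sums are $O(\min(1,|\xi|))$ uniformly in $n$, because $\rho$
decreases rapidly, and they tend pointwise to
$e^{-itp}\widehat\rho(\eta)-\widehat\rho(0)$. By dominated convergence the
limit exists, and
$$R_\rho X(t)-R_\rho X(0)
=\int_{\R^d}(e^{-itp}-1)\,\widehat\rho(\eta)f_h(\xi)^{1/2}\,W(d\xi).$$
Thus $R_\rho X$ is a centered Gaussian process with stationary increments and
spectral density
\begin{equation}\label{F}
F(p)=\int_{\R^{d-1}}f_h(\eta,p)\,|\widehat\rho(\eta)|^2\,d\eta.
\end{equation}
It remains to check \eqref{hyp}.

\begin{Prop}\label{radon}
For every $s\in(0,1)$, the density \eqref{F} satisfies \eqref{hyp} with
$H=h(\theta_0)+\frac{d-1}{2}$ and $c=\int_{\R^{d-1}}|\widehat\rho|^2>0$.
\end{Prop}

\begin{proof}
Since $F$ is even, we may take $p\ge e$. The constants below depend neither on
$p$ nor on $\eta$. Put $\varphi=p^{2H+1}f_h(\xi)$. As $2H+1=2h(\theta_0)+d$,
$$\log\varphi=2\big(h(\theta_0)-h(\xi)\big)\log p
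-\big(2h(\xi)+d\big)\log(|\xi|/p).$$
In particular $0<\varphi\le p^2$. The angle between $\xi$ and $\theta_0$ is at
most $|\eta|/p$, so $|h(\theta_0)-h(\xi)|\le C|\eta|/p$. Moreover
$0\le\log(|\xi|/p)\le|\eta|/p$. Hence
$$|\log\varphi|\le C|\eta|\,p^{-1}\log p\le Cx,
\quad\mbox{ where } x=|\eta|\,p^{-s}.$$
If $x\le1$, this gives $|\varphi-1|\le Cx$. If $x>1$, then
$|\varphi-1|\le p^2\le p^2x^{1+2/s}=|\eta|^{1+2/s}p^{-s}$. In both cases
$$|\varphi-1|\le C(1+|\eta|)^{1+2/s}\,p^{-s}.$$
Integrating against the rapidly decreasing function $|\widehat\rho|^2$, we
obtain $|p^{2H+1}F(p)-c|\le Cp^{-s}$.
\end{proof}

This leads to the theorem of Bierm\'e and Richard. We write $V_N^u(R_\rho X)$
for the quadratic variation \eqref{V} of the process $Y=R_\rho X$.

\begin{Th}\label{main}
Let $X$ be an anisotropic fractional Brownian field whose index $h$ belongs to
$\mathcal C^1(S^{d-1})$ and has values in $(0,1)$, and let
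$\rho\in\mathcal S(\R^{d-1})$ be a nonzero real window. Put
$H=h(\theta_0)+\frac{d-1}{2}$. Given a filter $\mathbf a$ of order $K$ and
distinct integers $u,v\ge1$, define
$$\widehat h_N=\frac1{2\log(u/v)}
\log\frac{V_N^u(R_\rho X)}{V_N^v(R_\rho X)}-\frac{d-1}{2}.$$
If $K>H$, then $\widehat h_N\to h(\theta_0)$ almost surely as $N\to\infty$.
If $K>H+1/4$, then
$$\sqrt N\big(\widehat h_N-h(\theta_0)\big)\overset{d}{\longrightarrow}
\mathcal N\big(0,\gamma_{\mathbf a}^{u,v}(H)\big)$$
and
$$N\,\E\big(\widehat h_N-h(\theta_0)\big)^2\longrightarrow
\gamma_{\mathbf a}^{u,v}(H),$$
with $\gamma_{\mathbf a}^{u,v}(H)$ given by \eqref{gamma}.
\end{Th}

\begin{proof}
By Proposition~\ref{radon}, the process $R_\rho X$ satisfies \eqref{hyp} with
$s=3/4$. Since $\widehat h_N-h(\theta_0)=\widehat H_N-H$, the three assertions
are those of Proposition~\ref{id}.
\end{proof}

Let us note that the smoothness of $h$ has only been used at $\theta_0$.
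Suppose that $h$ is merely measurable, with values in a compact subset of
$(0,1)$, and that $|h(\theta)-h(\theta_0)|\le C|\theta-\theta_0|^\alpha$ on
the sphere for some $\alpha\in(0,1]$. Since $\log(1+y)\le y^\alpha/\alpha$ for
$y\ge0$, the proof of Proposition~\ref{radon} goes through for every
$s<\alpha$, with $x=|\eta|^\alpha p^{-s}$. So the almost sure convergence in
Theorem~\ref{main} holds for all such $h$, and the two other assertions hold
as soon as $\alpha>1/2$.

\begin{thebibliography}{10}

\bibitem{ABE}
A.~Ayache, A.~Bonami, and A.~Estrade.
\newblock Identification and series decomposition of anisotropic Gaussian
fields.
\newblock In {\em Proceedings of the 5th ISAAC Congress}, Catania, 2005.

\bibitem{ABLN}
J.-M. Aza\"{\i}s, F.~Bachoc, A.~Lagnoux, and T.~M.~N. Nguyen.
\newblock Semi-parametric estimation of the variogram scale parameter of a
Gaussian process with stationary increments.
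\newblock arXiv:1806.03135.

\bibitem{Begyn}
A.~B\'egyn.
\newblock Asymptotic expansion and central limit theorem for quadratic
variations of Gaussian processes.
\newblock {\em Bernoulli}, 13(3):712--753, 2007.

\bibitem{BBL}
H.~Bierm\'e, A.~Bonami, and J.~R. Le\'on.
\newblock Central limit theorems and quadratic variations in terms of spectral
density.
\newblock {\em Electron. J. Probab.}, 16:362--395, 2011.

\bibitem{BR}
H.~Bierm\'e and F.~Richard.
\newblock Estimation of anisotropic Gaussian fields through Radon transform.
\newblock {\em ESAIM Probab. Stat.}, 12:30--50, 2008.
\newblock Numbering as in arXiv:math/0602663.

\bibitem{BE}
A.~Bonami and A.~Estrade.
\newblock Anisotropic analysis of some Gaussian models.
\newblock {\em J. Fourier Anal. Appl.}, 9:215--236, 2003.

\bibitem{IL}
J.~Istas and G.~Lang.
\newblock Quadratic variations and estimation of the local H\"older index of a
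Gaussian process.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 33(4):407--436,
1997.

\bibitem{KW}
J.~T. Kent and A.~T.~A. Wood.
\newblock Estimating the fractal dimension of a locally self-similar Gaussian
process by using increments.
\newblock {\em J. Roy. Statist. Soc. Ser. B}, 59(3):679--699, 1997.

\bibitem{MVN}
B.~B. Mandelbrot and J.~W. Van~Ness.
\newblock Fractional Brownian motions, fractional noises and applications.
\newblock {\em SIAM Rev.}, 10:422--437, 1968.

\bibitem{Nourdin}
I.~Nourdin.
\newblock Lectures on Gaussian approximations with Malliavin calculus.
\newblock arXiv:1203.4147.

\end{thebibliography}
\end{document}
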